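\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Exact stability threshold for synchronization of time-delay systems
with monotone feedback and time-dependent coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine when two unidirectionally coupled scalar time-delay systems
synchronize for every coupling function $K(t)$ with values in a given range.
For monotone feedback we obtain a necessary and sufficient stability condition
for the error equation, valid for every delay, with both coefficients varying
arbitrarily in time. The worst coupling is a periodic square wave. If $K(t)$ is
only bounded from below, the threshold is expressed through the least positive
root of an explicit polynomial. For non-monotone feedback, a Krasovskii
functional adapted to the zeros of the error relaxes the known condition
$a+K(t)>|bf'|$ and locates the critical delay to within an explicit additive
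error.
\end{abstract}

\maketitle

Synchronization of coupled nonlinear systems has been investigated for more
than four decades~\cite{sync}. Time-delay systems have a special place in this
subject, because a single variable with delayed feedback can already show
high-dimensional dynamics~\cite{farmer}, a property used in optical
communication~\cite{optics}. In practice the link between two such systems is
often switched or modulated, so that one needs stability conditions which
tolerate a time-dependent coupling. The usual tool is the Krasovskii-Lyapunov
theory, which for the model (\ref{model}) below leads to the condition
$a+K>|bf'|$~\cite{pyragas}. After Zhou, Li and Wu had pointed out a difficulty
with time-dependent coefficients~\cite{zhou}, Senthilkumar, Kurths and
Lakshmanan~\cite{skl} derived this sufficient condition with both coefficients
of the error equation depending on time, under the restriction $\dot K\le0$.

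When the inequality holds with a uniform margin, that restriction can be removed
by the classical arguments of Razumikhin and Halanay~\cite{books}. The harder
question is how far the inequality itself can be relaxed, since it ignores both
the delay and the sign of the feedback. The sharp results known to us go back to
the $3/2$ theorem of Myshkis and Yorke~\cite{myshkis,recent}. For a constant
damping $p>0$ and a delayed negative feedback of gain at most $\alpha$, Ivanov,
Liz and Trofimchuk~\cite{ilt} proved that all solutions tend to zero if
\begin{equation}
\frac{p}{\alpha}\,e^{-p\tau}>\ln\frac{\alpha^2+\alpha p}{\alpha^2+p^2}.
\label{ilt}
\end{equation}
This is sharp when the delay may vary in $[0,\tau]$. However, it requires a
constant damping, and for long delays it relaxes $\alpha<p$ by only about
$2pe^{-p\tau}$. For a fixed delay with arbitrarily varying damping and gain,
the tests we know of are only sufficient~\cite{review}. Exact criteria based on
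periodic switching exist for ordinary differential equations in dimensions two
and three~\cite{pr}, but in general stability under periodic switching does not
imply stability under arbitrary switching~\cite{morris}.

In this paper we will find the exact threshold for a fixed delay and monotone
feedback. The main step is to average the successive half-oscillations of the
error with the Pr\'ekopa-Leindler inequality, which shows that equally spaced
zeros are the worst case. We will then treat non-monotone feedback with a
Krasovskii functional and apply the results to examples, including those
of~\cite{skl}.

Let the drive and the response be
\begin{subequations}
\label{model}
\begin{align}
\dot x&=-ax+bf(x(t-\tau))+I(t),\\
\dot y&=-ay+bf(y(t-\tau))+I(t)+K(t)(x-y),
\end{align}
\end{subequations}
where $a,b,\tau>0$ and $I(t)$ is a locally integrable common input. The model
of~\cite{skl} has $I=0$. We assume that $K$ is measurable and locally bounded,
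with $k_1\le K(t)\le k_2\le\infty$, and that
\begin{equation}
-\alpha\le b\,\frac{f(x)-f(y)}{x-y}\le\beta\qquad(x\ne y)
\end{equation}
for some $\alpha>0$ and $\beta\ge0$. Without any linearization, the error
$\Delta=x-y$ obeys
\begin{gather}
\dot\Delta=-p(t)\Delta-q(t)\Delta_\tau,\qquad \Delta_\tau=\Delta(t-\tau),
\label{err}\\
p_1\le p(t)\le p_2,\qquad -\beta\le q(t)\le\alpha,
\label{class}
\end{gather}
where $p=a+K$ and $p_i=a+k_i$. We call Eq.~(\ref{err}) \emph{absolutely stable}
if there are $C,\epsilon>0$ such that
\begin{equation}
|\Delta(t)|\le Ce^{-\epsilon t}\max_{-\tau\le s\le0}|\Delta(s)|,\qquad t\ge0,
\end{equation}
for all solutions and all measurable, locally bounded $p,q$ satisfying
(\ref{class}). This implies global exponential synchronization of
(\ref{model}). The constant choice $p=p_1$, $q=-\beta$ shows that $p_1>\beta$
is necessary, and we assume it from now on. In this notation the known
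condition is $p_1>\max(\alpha,\beta)$. We distinguish four cases:
\begin{enumerate}
\item $\beta=0$ and $k_2<\infty$: decreasing feedback and bounded coupling,
including constant coupling.
\item $\beta=0$ and $k_2=\infty$: decreasing feedback and a coupling bounded
only from below.
\item $0<\beta<\alpha$: slopes of both signs, with the negative ones dominant.
\item $\beta\ge\alpha$, which includes increasing feedback.
\end{enumerate}

We begin with cases (1) and (2). For $\ell>\tau$, $0<\sigma<\ell$ and $A>0$,
define square waves of period $\ell$ by
\begin{equation}
\begin{split}
p(t)&=\begin{cases}p_1,&0<t<\sigma,\\ p_2,&\sigma<t<\ell,\end{cases}\\
q(t)&=\begin{cases}0,&t\text{ between $\sigma$ and $\tau$},\\
A,&\text{elsewhere in }(0,\ell).\end{cases}
\end{split}
\label{square}
\end{equation}
Call $A$ \emph{critical} if, for some $\sigma$ and $\ell$, Eq.~(\ref{err}) with
these coefficients has a solution that is positive on $(0,\ell)$ and satisfies
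$\Delta(t+\ell)=-\Delta(t)$. Let $\alpha_c(p_1,p_2)$ be the infimum of the
critical values.

\medskip
\noindent\textbf{Theorem 1.} \emph{In case (1), Eq.~(\ref{err}) is absolutely
stable if and only if $\alpha<\alpha_c(p_1,p_2)$.}

\medskip
\noindent\textbf{Theorem 2.} \emph{For $h>0$ the polynomial
\begin{equation}
P_h(c)=1+\sum_{n\ge1}\frac{(-c)^n}{n!}\,\big[1-(n-1)h\big]_+^n,
\label{poly}
\end{equation}
where $[z]_+=\max(z,0)$, has a least positive root $c(h)$. In case (2),
Eq.~(\ref{err}) is absolutely stable if and only if
\begin{equation}
\alpha\tau<\inf_{0<h\le1}c(h)\,e^{p_1\tau h}.
\label{closed}
\end{equation}
The right side is the limit of $\tau\alpha_c(p_1,p_2)$ as $p_2\to\infty$.}

\medskip
We prove the two theorems together in six steps. Time is measured in units of
$\tau$, so that $\tau=1$, and $\|\cdot\|$ is the maximum norm.

\emph{(i) A problem for one half-oscillation.} For $\ell>1$ and a continuous
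function $u$ on $[0,\ell]$, put
\begin{align}
F_\ell u(t)&=\int_0^{\min(t,1)}e^{-p_1(t-s)}\,u(s+\ell-1)\,ds,\\
B_\ell u(t)&=\int_{\max(t,1)}^{\ell}e^{p_2(s-t)}\,u(s-1)\,ds.
\end{align}
The first is defined for all $t\ge0$ and the second for $0\le t\le\ell$. On
$[0,\ell]$ let $S_\ell u=\min(F_\ell u,B_\ell u)$. If $p_2=\infty$ we set
$S_\ell=F_\ell$, and all statements about $B_\ell$ are to be omitted. A
\emph{profile} is a continuous function $u\ge0$ that is not identically zero.
Define
\begin{equation}
A(\ell)=\inf\{A>0:\ u\le AS_\ell u\text{ for some profile }u\},
\end{equation}
and $A_*=\inf_{\ell>1}A(\ell)$.

If $u(\ell-1)>0$, then $S_\ell u>0$ on $(0,\ell)$. Taking such a profile with
compact support in $(0,\ell)$ shows that $A(\ell)<\infty$. We also have
\begin{equation}
A(\ell)\ge e^{p_1(\ell-1)}\qquad\text{for }\ell\ge2.
\label{long}
\end{equation}
Indeed, let $u\le AF_\ell u$ and $m=F_\ell u(1)$. Then $m>0$, since otherwise
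$F_\ell u$ and $u$ would vanish. For $t\ge1$ we have
$u(t)\le Ame^{-p_1(t-1)}$. Inserting this in the integral for $m$ gives
$m\le Ame^{-p_1(\ell-1)}$.

\emph{(ii) Averaging.} We use the Pr\'ekopa-Leindler inequality~\cite{pl} in
the following form. If nonnegative integrable functions on the real line
satisfy $g(\frac1n\sum_js_j)\ge\prod_jg_j(s_j)^{1/n}$ for all
$s_1,\dots,s_n$, then $\int g\ge\prod_j(\int g_j)^{1/n}$.

\medskip
\noindent\textbf{Lemma.} \emph{Let $u_j$ be profiles on $[0,\ell_j]$ with
$\ell_j>1$, $j=1,\dots,n$, and let $j\mapsto j'$ be a permutation. Suppose that
\begin{equation}
u_j\le\gamma_jF_{\ell_{j'}}u_{j'},\qquad u_j\le\delta_jB_{\ell_j}u_j
\label{hyp}
\end{equation}
on $[0,\ell_j]$, with $\gamma_j,\delta_j>0$. Then
$A(\bar\ell)\le\max(\bar\gamma,\bar\delta)$, where $\bar\ell$ is the arithmetic
mean of the $\ell_j$ and $\bar\gamma,\bar\delta$ are the geometric means of the
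$\gamma_j,\delta_j$.}

\medskip
To prove this, define for $0\le t\le\bar\ell$
\begin{equation}
U(t)=\max\prod_{j=1}^nu_j(t_j)^{1/n},
\end{equation}
the maximum being over all $t_j\in[0,\ell_j]$ with mean $t$. The mean can be
changed from $t$ to any $\tilde t\in[0,\bar\ell]$ by moving all the $t_j$ in the
same direction, each by at most $n|\tilde t-t|$. Hence $U$ is continuous, and
it is a profile. Fix $t$ and a maximizing point $(t_j)$, and let
\begin{align*}
g_j(s)&=e^{-p_1(t_j-s)}u_{j'}(s+\ell_{j'}-1),&&0\le s\le\min(t_j,1),\\
g(s)&=e^{-p_1(t-s)}U(s+\bar\ell-1),&&0\le s\le\min(t,1),
\end{align*}
with value zero elsewhere. If each $s_j$ lies in the interval given for $g_j$,
their mean $s$ lies in the interval given for $g$. The points
$s_j+\ell_{j'}-1$ have mean $s+\bar\ell-1$, so the definition of $U$ gives
$g(s)\ge\prod_jg_j(s_j)^{1/n}$. Therefore
\begin{equation}
F_{\bar\ell}U(t)\ge\prod_j\big[F_{\ell_{j'}}u_{j'}(t_j)\big]^{1/n}
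\ge U(t)/\bar\gamma.
\end{equation}
Next take $g_j(s)=e^{p_2(s-t_j)}u_j(s-1)$ on $[\max(t_j,1),\ell_j]$ and
$g(s)=e^{p_2(s-t)}U(s-1)$ on $[\max(t,1),\bar\ell]$. A mean of points of the
former intervals lies in the latter, and the same argument gives
$B_{\bar\ell}U(t)\ge U(t)/\bar\delta$. This proves the lemma.

With $n=2$ and the identity permutation, the lemma yields
\begin{equation}
A\Big(\frac{\ell_1+\ell_2}{2}\Big)^2\le A(\ell_1)A(\ell_2).
\label{convex}
\end{equation}
Repeated bisection then shows that every local minimum of $A(\ell)$ is global.

\emph{(iii) The condition $\alpha<A_*$ is sufficient.} Put
$\ell_0=2+2|\ln\alpha|/p_1$, and choose $\epsilon\in(0,p_1/2]$ so that
$\alpha e^{\epsilon\ell_0}<A_*$. Let $X$ be the fundamental solution of
(\ref{err}), with $X(0)=1$ and $X(t)=0$ for $t<0$. We claim that
\begin{equation}
|X(t)|\le e^{-\epsilon t},\qquad t\ge0.
\label{fund}
\end{equation}
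Suppose instead that $M=|X(T)|>e^{-\epsilon T}$ for some $T$. This persists
under small changes of $q$, so we may assume $q>0$ on $[0,T]$.

As long as $X$ is positive, it is at most $e^{-p_1t}$. Hence it has a first
zero $z_1<T$, and $z_1>1$ because the delayed term vanishes on $[0,1)$. If $z$
is a zero and $X$ has one strict sign on $(z-1,z)$, the formula
\begin{equation}
X(t)=-\int_z^te^{-\int_s^tp}\,q(s)X(s-1)\,ds
\end{equation}
shows that $X$ has the opposite strict sign on $(z,\min(z+1,T)]$. By induction,
the zeros $z_1<\dots<z_n$ in $(0,T)$ are sign changes and are more than one
unit apart.

Now set $q=0$ on $[0,1]$, which does not affect $X$, and extend $p$ and $q$
from $[0,T)$ with period $T$. The delayed term is then absent on $[T,T+1]$, so
\begin{equation}
X(t+T)=X(T)X(t),\qquad t\ge0.
\end{equation}
The further zeros are thus $z_{j+n}=z_j+T$. All the lengths
$\ell_j=z_{j+1}-z_j$ exceed one, including $\ell_n=z_1+T-z_n$, and their mean
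over a period is $\bar\ell=T/n$. The profiles $u_j(t)=|X(z_j+t)|$ on
$[0,\ell_j]$ satisfy $u_{j+n}=Mu_j$. For $j\ge2$, with $p$ and $q$ evaluated at
$z_j+t$,
\begin{equation}
\dot u_j+pu_j=
\begin{cases}
q\,u_{j-1}(t+\ell_{j-1}-1),&0<t<1,\\
-q\,u_j(t-1),&1<t<\ell_j.
\end{cases}
\label{cycle}
\end{equation}
As in the classical treatment of oscillating solutions~\cite{myshkis,ilt}, we
integrate forward from $u_j(0)=0$ and backward from $u_j(\ell_j)=0$. Dropping
the nonpositive contribution in each case, we obtain
\begin{equation}
u_j\le\alpha F_{\ell_{j-1}}u_{j-1},\qquad u_j\le\alpha B_{\ell_j}u_j.
\label{bounds}
\end{equation}
For $j=n+1$ these read $u_1\le(\alpha/M)F_{\ell_n}u_n$ and
$u_1\le\alpha B_{\ell_1}u_1$. So (\ref{hyp}) holds for a cyclic permutation,
with $\bar\gamma=\alpha M^{-1/n}<\alpha e^{\epsilon\bar\ell}$ and
$\bar\delta=\alpha$. The lemma gives
$A(\bar\ell)\le\alpha e^{\epsilon\bar\ell}$. By (\ref{long}) and
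$\epsilon\le p_1/2$, this forces $\bar\ell\le\ell_0$. But then
$A_*\le\alpha e^{\epsilon\ell_0}$, a contradiction, and (\ref{fund}) follows.

The bounds (\ref{class}) are invariant under time shifts. Hence the fundamental
solution started at time $s$ obeys $|X(t,s)|\le e^{-\epsilon(t-s)}$. Absolute
stability now follows from the variation of constants formula
\begin{equation*}
\Delta(t)=X(t,0)\Delta(0)-\int_0^{\min(t,1)}\!X(t,s)q(s)\Delta(s-1)\,ds.
\end{equation*}

\emph{(iv) Square waves attain $A_*$.} Let $u\le AS_\ell u$ for a profile $u$.
Then there is a profile $v$ with
\begin{equation}
v=A'S_\ell v,\qquad 0<A'\le A.
\label{eigen}
\end{equation}
This is the nonlinear Krein-Rutman theorem~\cite{kr}, whose proof is short. The
map $S_\ell$ is continuous, compact, order preserving and positively
homogeneous. For $\eta>0$, Schauder's theorem applied to
$v\mapsto(S_\ell v+\eta u)/\|S_\ell v+\eta u\|$ on $\{v\ge0,\ \|v\|\le1\}$
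gives $\rho v=S_\ell v+\eta u$ with $\|v\|=1$. Let $\kappa>0$ be the largest
number with $v\ge\kappa u$. Then $\rho v\ge\kappa u/A$, so $\rho\ge1/A$. By
compactness, a subsequence converges as $\eta\to0$, which gives (\ref{eigen}).

Suppose now that $p_2<\infty$. The function $e^{p_1t}F_\ell v$ is nondecreasing
and $e^{p_2t}B_\ell v$ is nonincreasing, so the set $\{v>0\}$ is an interval.
It meets $(\ell-1,\ell)$ because $F_\ell v\not\equiv0$, and it meets
$(0,\ell-1)$ because $B_\ell v\not\equiv0$. Thus $v(\ell-1)>0$, and so $v>0$ on
$(0,\ell)$. The ratio $F_\ell v/B_\ell v$ is nondecreasing and runs from $0$ to
$\infty$. Consequently, for some $\sigma\in(0,\ell)$, we have $v=A'F_\ell v$ on
$[0,\sigma]$ and $v=A'B_\ell v$ on $[\sigma,\ell]$. Differentiation gives
\begin{equation*}
\dot v=\begin{cases}
-p_1v+A'v(t+\ell-1)\,\mathbf 1_{t<1},&t<\sigma,\\
-p_2v-A'v(t-1)\,\mathbf 1_{t>1},&t>\sigma.
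\end{cases}
\end{equation*}
Since $v(0)=v(\ell)=0$, the antiperiodic extension of $v$ solves (\ref{err})
with the coefficients (\ref{square}) and gain $A'$. So $A'$ is critical.
Conversely, if $A$ is critical, the derivation of (\ref{bounds}) gives
$u\le AS_\ell u$ for the restriction $u$ of the solution to $[0,\ell]$. Hence
$A_*=\alpha_c(p_1,p_2)$.

\emph{(v) Unbounded coupling.} Let $p_2=\infty$ and $h=\ell-1$. With
$w=e^{p_1t}v$ and $c=A'e^{-p_1h}$, the linear equation $v=A'F_\ell v$ becomes
\begin{equation}
w(t)=c\int_0^{\min(t,1)}w(s+h)\,ds.
\label{weq}
\end{equation}
Equivalently, $\psi(r)=w(1-r)$ is constant on $[-h,0]$, satisfies
$\psi'(r)=-c\,\psi(r-h)$ on $(0,1)$, and vanishes at $r=1$. The method of steps
gives $\psi(1)=\psi(0)P_h(c)$. A nonzero real solution therefore exists exactly
when $P_h(c)=0$.

For a positive root, such a solution obeys $|v|\le A'F_\ell|v|$, so that
$A'\ge A(\ell)$. On the other hand, by (\ref{eigen}) every $A>A(\ell)$ yields a
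positive root with $A'\le A$ and $v\ge0$. As there are finitely many roots,
\begin{equation}
A(1+h)=c(h)\,e^{p_1h},
\label{Ah}
\end{equation}
and this value of $A'$ is attained by a profile $v$. For $h\ge1$ we have
$c(h)=1$. Thus $A_*$ equals the right side of (\ref{closed}).

It remains to compare this with finite $p_2$. Since $S_\ell\le F_\ell$, we have
$\alpha_c(p_1,p_2)\ge A_*$. For the opposite bound, take the profile $v$ just
found. The function $w$ is nondecreasing and $w(1)>0$. If its largest zero
$t_1$ were positive, (\ref{weq}) would give $w(t_1+h)=0$, which is impossible.
So $v>0$ on $(0,\ell]$.

Let $0<2\delta<\min(1/2,h)$ and $u=\chi v$, where $0\le\chi\le1$ is continuous,
equal to one on $[0,\ell-2\delta]$ and zero on $[\ell-\delta,\ell]$. Then
$F_\ell u=F_\ell v$ on $[0,1/2]$. On $[1/2,\ell]$, where $F_\ell v$ has a
positive minimum, $F_\ell u\ge F_\ell v-2\delta\|v\|$. Hence
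$u\le(A'+o(1))F_\ell u$ as $\delta\to0$. For fixed $\delta$, finite $p_2$ and
$t\le\ell-\delta$,
\begin{equation}
B_\ell u(t)\ge e^{p_2\delta/2}\int_{\ell-\delta/2}^{\ell}v(s-1)\,ds,
\end{equation}
so $u\le A'B_\ell u$ once $p_2$ is large. Minimizing over $\ell$, we conclude
that $\alpha_c(p_1,p_2)\to A_*$ as $p_2\to\infty$.

\emph{(vi) Necessity.} Assume absolute stability, with $p_2$ finite or not.
Every fundamental solution is continuous and bounded by one on $[s,s+1]$, so
$|X(t,s)|\le C'e^{-\epsilon(t-s)}$ with uniform constants. Let $\Delta$ be a
periodic solution of an equation with admissible $p$ and $0\le q\le\alpha+\eta$,
where $\eta=\epsilon/(2C')$. Treating $[q-\min(q,\alpha)]\Delta_\tau$ as a
forcing term, variation of constants gives
$\|\Delta\|\le\eta C'\|\Delta\|/\epsilon$, so $\Delta=0$. Thus all critical
values exceed $\alpha+\eta$. In case (1) this gives $\alpha<\alpha_c$. In
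case (2) it gives $\alpha_c(p_1,p_2)\ge\alpha+\eta$ for every finite $p_2$, and
(\ref{closed}) follows from step (v). This completes the proof of both
theorems.

The threshold (\ref{closed}) is elementary when $p_1\tau<2\sqrt2-2$. For
$1/2\le h\le1$ we have $P_h(c)=1-c+c^2(1-h)^2/2$, whose least root is
parametrized by $c=1+\xi^2/2$ and $1-h=\xi/c$, with $0\le\xi\le2-\sqrt2$.
Differentiating (\ref{Ah}) with respect to $\xi$, we find a local minimum at
\begin{equation}
p_1\tau=\xi\,\frac{2+\xi^2}{2-\xi^2}.
\label{par}
\end{equation}
It is global by (\ref{convex}). The necessary and sufficient condition is
therefore
\begin{equation}
\alpha\tau<\Big(1+\frac{\xi^2}{2}\Big)
\exp\Big(p_1\tau-\frac{2\xi^2}{2-\xi^2}\Big).
\label{elem}
\end{equation}
As $p_1\tau\to0$ the right side tends to $1$, in place of the value $3/2$ given
by (\ref{ilt}) for constant coupling.

These thresholds are also exact for the nonlinear system (\ref{model}), if
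synchronization is required for all inputs. Let $f$ be continuously
differentiable, with $\inf(-bf')=0$ and $\sup(-bf')=\alpha$, and let $\alpha$
exceed the threshold. By Theorem 2 we may take $p_2$ finite. Again put
$\tau=1$. Raising $p_1$ and $p_2$ by $\epsilon$ multiplies $F_\ell$ by at least
$e^{-\epsilon\ell}$ and increases $B_\ell$, so it multiplies $A(\ell)$ by at
most $e^{\epsilon\ell}$. For small $\epsilon$, the raised bounds thus have a
critical value $A<\alpha e^{-\epsilon}$. Multiplying its antiperiodic solution
by $e^{\epsilon t}$, we obtain a growing Floquet solution for square waves
(\ref{square}) with the original $p_1,p_2$ and gain $Ae^\epsilon<\alpha$.

The monodromy operator is compact and depends continuously on $q\in L^1$, so
the instability survives small $L^1$ changes of $q$. Choose a smooth
$\ell$-periodic $x(t)$ for which $-bf'(x(t-\tau))$ is close in $L^1$ to the
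square wave $q$, and put $I=\dot x+ax-bf(x(t-\tau))$. Then $x$ is a trajectory
of the drive, and the synchronized state $y=x$ is linearly unstable for an
admissible square wave coupling.

We now turn to cases (3) and (4), and return to the original unit of time. For
$\alpha>p_1$ put
\begin{equation}
\omega=\sqrt{\alpha^2-p_1^2},\qquad \nu=\sqrt{p_1^2-\beta^2}.
\end{equation}

\medskip
\noindent\textbf{Theorem 3.} \emph{Let $p_1>\beta\ge0$. For any
$p_2\le\infty$, Eq.~(\ref{err}) is absolutely stable if either $\alpha\le p_1$,
or $\alpha>p_1$ and}
\begin{equation}
\omega\tau<\arctan\frac{p_1}{\omega}+\arctan\frac{\nu}{\omega}.
\label{suff}
\end{equation}

\medskip
If $\alpha\le p_1$, we may increase $\alpha$ to slightly above $p_1$, where
(\ref{suff}) holds. So let $\alpha>p_1$. The function
$e^{\epsilon t}\Delta$ solves an equation of the same type with bounds
$p_1-\epsilon$, $\alpha e^{\epsilon\tau}$ and $\beta e^{\epsilon\tau}$, and
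these still satisfy the hypotheses for small $\epsilon$. It is therefore enough
to show that (\ref{suff}) implies a uniform bound on the solutions.

Let $\mu(s)=\alpha$ for $0\le s\le\tau$ and $\mu(s)=\beta$ for $s>\tau$, and
solve the Riccati equation
\begin{equation}
\Pi'=\Pi^2-2p_1\Pi+\mu(s)^2,\qquad \Pi(0)=\eta>0.
\end{equation}
On $[0,\tau]$ the solution is $\Pi=p_1+\omega\tan(\omega s-\phi)$, where
$\phi=\arctan[(p_1-\eta)/\omega]$. For small $\eta$, condition (\ref{suff})
ensures that it exists there and that $\Pi(\tau)<p_1+\nu$. Afterwards
$\Pi'=(\Pi-p_1)^2-\nu^2$, so $\Pi$ tends monotonically to $p_1-\nu\ge0$. Hence
$0<\Pi<2p_1$ for all $s\ge0$.

Fix $T>0$. For $t\le T$, let $s(t)$ be the time from $t$ to the first zero of
$\Delta$ in $[t,T]$, or to $T$ if there is none. Define
\begin{equation}
V(t)=\Pi(s(t))\Delta^2(t)+\int_{t-\tau}^t\mu(s(r))^2\Delta^2(r)\,dr.
\end{equation}
The first term vanishes quadratically at the zeros of $\Delta$, and has a
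common Lipschitz constant on the intervals between them. Thus $V$ is Lipschitz
on $[0,T]$.

Write $\mu_\tau=\mu(s(t-\tau))$. If $\Delta\Delta_\tau<0$, there is a zero in
$(t-\tau,t)$, so $q\le\alpha=\mu_\tau$. If $\Delta\Delta_\tau>0$, we use
$-q\le\beta\le\mu_\tau$. In both cases
$-q\Delta\Delta_\tau\le\mu_\tau|\Delta\Delta_\tau|$. Where $\Delta\ne0$ we have
$\dot s=-1$, and so, almost everywhere,
\begin{align}
\dot V&=(\mu^2-\Pi'-2p\Pi)\Delta^2-2\Pi q\Delta\Delta_\tau
-\mu_\tau^2\Delta_\tau^2\nonumber\\
&\le-\big(\Pi|\Delta|-\mu_\tau|\Delta_\tau|\big)^2.
\end{align}
Almost everywhere on the zero set, $\dot V=-\mu_\tau^2\Delta_\tau^2\le0$.
Consequently
\begin{equation*}
\eta\Delta^2(T)\le V(T)\le V(0)\le(2p_1+\alpha^2\tau)\max_{[-\tau,0]}\Delta^2,
\end{equation*}
which proves Theorem 3.

In case (4) it follows that the known condition $a+k_1>\beta$ is necessary and
sufficient. In case (3), on the other hand, Theorem 3 admits values
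$a+k_1<\alpha$ for every delay. The constant coefficients $p=p_1$, $q=\alpha$
are admissible, so the criterion of Hayes~\cite{hayes} gives the necessary
condition
\begin{equation}
\omega\tau<\arctan\frac{p_1}{\omega}+\frac{\pi}{2}.
\label{hayes}
\end{equation}
The bounds on $\tau$ in (\ref{suff}) and (\ref{hayes}) differ by
$\omega^{-1}\arctan(\omega/\nu)$, which is less than $1/\nu$. For fixed
$0\le\beta<\alpha$ and long delay, the threshold value of $k_1$ is therefore
given by
\begin{equation}
a+k_1=\alpha-\frac{\pi^2}{2\alpha\tau^2}+O(\tau^{-3}).
\end{equation}
This margin is algebraic in $\tau$, whereas that of (\ref{ilt}) is
exponentially small. For constant coupling a margin of this order also follows
from the circle criterion~\cite{dv}; here $K(t)$ is arbitrary.

Two limitations should be noted. We have not obtained the exact threshold in
case (3), because a positive slope adds a second term to $F_\ell$ and the
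averaging in step (ii) does not pass through the sum. Further, necessity has
been proved for the error equation and for the system with a common input. A
particular autonomous drive may not produce the worst $q(t)$, and may then
synchronize at weaker coupling.

We finally apply the results to three examples. The numbers below are
evaluations of the formulas above.

First, let $f(x)=-\tanh x$, $\tau=1$, $a=1/2$ and $k_1=1/7$. Then $\alpha=b$,
$\beta=0$ and $p_1=9/14$, so that $\xi=1/2$ in (\ref{par}). The known condition
covers $b<9/14\approx0.643$. By (\ref{elem}), all couplings $K(t)\ge k_1$ give
global synchronization for all inputs when
\begin{equation}
b<\tfrac98\,e^{5/14}\approx1.608,
\end{equation}
and this constant cannot be increased. Now take $b=1.7$. The constant coupling
$k_1$ still synchronizes the systems, since the two sides of (\ref{ilt}) are
$0.199$ and $0.187$. So does every constant $k_2>1.2$. Nevertheless, for large
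$k_2$, a square wave between $k_1$ and $k_2$ makes the synchronized state
unstable for a suitable input. Intermittently strengthening a coupling can thus
destroy synchronization.

Next, consider the piecewise linear system of~\cite{skl}, in which $f$ has
slopes $0$, $-1.5$ and $1$, with $a=1$, $b=1.2$ and $\tau=25$. Here
$\alpha=1.8$ and $\beta=1.2$, and the known condition requires $K>0.8$. For
$k_1=0.7961$ the left side of (\ref{suff}) is below $2.961$ and the right side
is above $2.987$. Every coupling $K(t)\ge0.7961$ therefore gives global
synchronization. For $K=0.7957$, condition (\ref{hayes}) fails, its left side
being above $3.108$ and its right side below $3.073$. The autonomous drive has
the equilibrium $x=6/7$, where $bf'=-\alpha$, so the synchronized state is
unstable there. Even for $I=0$, the threshold for global synchronization thus
lies between $0.7957$ and $0.7961$.

Lastly, the Ikeda system $f(x)=\sin x$, with $a=1$ and $b=5$, belongs to
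case (4). Every coupling with $\inf K>4$ synchronizes it globally, including
square waves with upward jumps. A constant $K<4$ does not, as the equilibrium
$x=0$ shows.

In summary, for monotone feedback we have replaced the sufficient
Krasovskii-Lyapunov condition by a necessary and sufficient one, which holds
for every fixed delay and for arbitrary time dependence of both coefficients of
the error equation. For decreasing feedback it is enough to test a
two-parameter family of square waves, and when the coupling is only bounded
from below the threshold is given by (\ref{closed}). For slopes of both signs,
the known condition is optimal when $\beta\ge\alpha$, and otherwise it can be
relaxed to (\ref{suff}), which is sharp to order $\tau^{-2}$ for long delays.

\begin{thebibliography}{99}

\bibitem{sync} H. Fujisaka and T. Yamada, Prog. Theor. Phys. \textbf{69}, 32
(1983); L. M. Pecora and T. L. Carroll, Phys. Rev. Lett. \textbf{64}, 821
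(1990).

\bibitem{farmer} J. D. Farmer, Physica D \textbf{4}, 366 (1982).

\bibitem{optics} G. D. VanWiggeren and R. Roy, Science \textbf{279}, 1198
(1998); A. Argyris \emph{et al.}, Nature (London) \textbf{438}, 343 (2005).

\bibitem{pyragas} N. N. Krasovskii, \emph{Stability of Motion} (Stanford
University Press, Stanford, 1963); K. Pyragas, Phys. Rev. E \textbf{58}, 3067
(1998).

\bibitem{zhou} S. Zhou, H. Li, and Z. Wu, Phys. Rev. E \textbf{75}, 037203
(2007).

\bibitem{skl} D. V. Senthilkumar, J. Kurths, and M. Lakshmanan,
\emph{Stability of synchronization in coupled time-delay systems using
Krasovskii-Lyapunov theory}, arXiv:0906.0262 (2009).

\bibitem{books} A. Halanay, \emph{Differential Equations: Stability,
Oscillations, Time Lags} (Academic Press, New York, 1966); J. K. Hale and S. M.
Verduyn Lunel, \emph{Introduction to Functional Differential Equations}
(Springer, New York, 1993).

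\bibitem{myshkis} A. D. Myshkis, \emph{Linear Differential Equations with
Retarded Argument} (Nauka, Moscow, 1972), in Russian; J. C. Lillo, J.
Differential Equations \textbf{6}, 1 (1969); J. A. Yorke, \emph{ibid.}
\textbf{7}, 189 (1970).

\bibitem{recent} J. I. Stavroulakis and E. Braverman, arXiv:2012.10726; V. V.
Malygina, Siberian Math. J. \textbf{64}, 1372 (2023).

\bibitem{ilt} A. Ivanov, E. Liz, and S. Trofimchuk, Tohoku Math. J.
\textbf{54}, 277 (2002); E. Liz, V. Tkachenko, and S. Trofimchuk, SIAM J. Math.
Anal. \textbf{35}, 596 (2003), arXiv:math/0112047.

\bibitem{review} L. Berezansky and E. Braverman, arXiv:1606.02808; L.
Berezansky, E. Braverman, and A. Domoshnitsky, arXiv:2601.03454.

\bibitem{pr} E. S. Pyatnitskiy and L. B. Rapoport, IEEE Trans. Circuits Syst. I
\textbf{43}, 219 (1996).

\bibitem{morris} I. D. Morris, arXiv:2510.08074.

\bibitem{pl} L. Leindler, Acta Sci. Math. (Szeged) \textbf{33}, 217 (1972); A.
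Pr\'ekopa, \emph{ibid.} \textbf{34}, 335 (1973); R. J. Gardner, Bull. Amer.
Math. Soc. \textbf{39}, 355 (2002).

\bibitem{kr} M. G. Krein and M. A. Rutman, Uspekhi Mat. Nauk \textbf{3}(1), 3
(1948).

\bibitem{hayes} N. D. Hayes, J. London Math. Soc. \textbf{25}, 226 (1950).

\bibitem{dv} C. A. Desoer and M. Vidyasagar, \emph{Feedback Systems:
Input-Output Properties} (Academic Press, New York, 1975).

\end{thebibliography}

\end{document}
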